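\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
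\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\title[Large-time asymptotics for the NNLS equation: a short proof]{A short proof of the large-time asymptotics for the focusing nonlocal NLS equation with asymmetric boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study solutions of the nonlocal nonlinear Schr\"odinger equation
\[
\ii q_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0
\]
that tend to $\pm A\eul^{-2\ii A^2t}$ as $x\to\pm\infty$. Boutet de Monvel, Rybalko and Shepelsky determined their large-time behavior in two modulated regions, in a central region, and at fixed $x$. We prove their three theorems, with the same spectral assumptions and error terms, by a single elementary argument. One vector function built from the Jost solutions is nearly rational on the Riemann sphere, and the asymptotics follows by comparing its values at $0$ and $\infty$. No matrix Riemann--Hilbert problem, singular integral operator, or theory of special functions is needed. We also show that $|q|\to A$ in the central region for all the data considered.
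\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Cauchy problem for the focusing nonlocal nonlinear Schr\"odinger (NNLS) equation
\begin{subequations}\label{ivp}
\begin{alignat}{2}
&\ii q_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0,&\qquad&x\in\RR,\quad t\geq0,\label{nnls}\\
&q(x,0)=q_0(x),&&x\in\RR,\\
&q(x,t)\to\pm A\eul^{-2\ii A^2t},&&x\to\pm\infty,\label{bc}
\end{alignat}
\end{subequations}
where $A>0$. Throughout, the initial data converge exponentially:
\begin{equation}\label{expo}
\int_\RR\eul^{\alpha|x|}\,|q_0(x)-A\sgn x|\,\dd x<\infty\quad\text{for some }\alpha>0.
\end{equation}

\subsubsection*{The NNLS equation}
Ablowitz and Musslimani \cite{AM} introduced \eqref{nnls} together with its Lax pair. For odd $q$ it is the defocusing NLS equation. In general the scattering problem is not self-adjoint, and the exponent $\nu$ attached to a stationary point of the phase is complex.

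\subsubsection*{Initial value problems}
The scattering theory for \eqref{ivp} is due to Ablowitz, Luo and Musslimani \cite{ALM}. Boutet de Monvel, Rybalko and Shepelsky \cite{BRS} recast it as a Riemann--Hilbert (RH) problem. As in \cite{BRS}, we take the solution as given, with $q-A\eul^{-2\ii A^2t}\sgn x$ integrable in $x$ for each $t$. We understand \eqref{ivp} in the usual sense of scattering theory: $q$ is a classical solution, and \eqref{bc} holds, together with $q_x\to0$, locally uniformly in $t$. Remark~\ref{rem:rh} covers solutions defined by the RH problem instead.

\subsubsection*{Long-time asymptotics}
Put $\xi=x/4t$. The main results of \cite{BRS}, Theorems 3.2 and 3.4 there, say that $q$ approaches a plane wave. Its parameters depend on $\xi$ for $|\xi|>A/2$. They are constant for $0<\pm\xi<A/2$, where the error is exponentially small. Theorem 3.9 there treats fixed $x$.

The proofs transform a matrix RH problem three times and compare the result with a model problem. In the central region a strong singularity at a branch point has to be analyzed. In the modulated regions the error estimate is obtained by reference to \cite{RS}. Neighboring problems have been treated by the $\bar\partial$ method: see \cite{CJ,WF} for the defocusing NLS equation and \cite{TLY} for a nonlocal equation with equal limits at $\pm\infty$. When stationary points are present, these works use matrix parametrices and a small-norm RH problem. We know of no other proof of the theorems of \cite{BRS}.

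\subsubsection*{Methods}
In the uniformizing variable $z$ we form one vector function $V$, which has one pole and jumps across one curve. Its limits at $0$ and $\infty$ contain $q(\pm x,t)$. The jump is a multiple of $V(1/z)$ and is small except near the stationary points. There we interpolate holomorphically between the two sides of the curve by a Gaussian integral. Cauchy's formula then bounds $V$ in terms of itself and gives all three theorems at once. The proof uses only basic complex and Fourier analysis and linear ODE theory.

Several ingredients are borrowed. The scalar factor $\delta$ and the contour deformation come from the Deift--Zhou method \cite{DZ,DIZ}. The variable $z$ is classical \cite{FT,ALM,CJ}, as is the use of an involution to relate the entries of an RH problem (see, e.g., \cite{GT}). Our Gaussian integral is a parabolic cylinder function up to an elementary factor; the role of these functions goes back to Its \cite{Its}. Letting their index depend on the spectral variable is a device used in \cite{KKMST,Koz}. For a different way of bypassing local parametrices, which starts from a given a priori bound, see \cite{Pio}.

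\subsubsection*{Organization of the paper}
Section~\ref{sec:ist} sets up the direct scattering problem, with the Volterra estimates deferred to Appendix~\ref{app}. Section~\ref{sec:lta} proves one asymptotic formula, Proposition~\ref{prop:main}, and reads off Theorems~\ref{thm:mod}, \ref{thm:cen} and~\ref{thm:tr}.

\section{Inverse scattering transform method}\label{sec:ist}
Replacing $q$ by $A^{-1}q(x/A,t/A^2)$ divides $\xi$ and the spectral parameter $k$ by $A$. So we take $A=1$ in all computations.

\subsection{Direct scattering}
Let $Q(x,t)=\eul^{2\ii t}q(x,t)$ and $R(x,t)=-\overline{Q(-x,t)}$. With the Pauli matrices $\sigma_j$, the Lax pair of \eqref{nnls} reads
\begin{equation}\label{lax}
\psi_x=X\psi,\quad\psi_t=\bigl(2kX+\ii\sigma_3(U_x+1-QR)\bigr)\psi,\qquad
X=-\ii k\sigma_3+U,\quad U=\begin{pmatrix}0&Q\\R&0\end{pmatrix}.
\end{equation}
For $z\neq0$ put
\[
k=\tfrac12(z+z^{-1}),\quad f=\tfrac12(z-z^{-1}),\quad\Theta=f\cdot(x+2kt),\quad
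\br z=|z|+|z|^{-1},\quad\Lambda=\diag\bigl(1,(\ii z)^{-1}\bigr).
\]
A star denotes inversion, \emph{not} conjugation: $u^*(z)=u(1/z)$. Thus $k^*=k$, $f^*=-f$, $\Theta^*=-\Theta$, and the star maps solutions of \eqref{lax} to solutions. We write $u(\ii0)$ and $u(\ii\infty)$ for limits along the positive imaginary axis. Fix $0<\eta_0<\frac12\min(1,\alpha)$ and let
\[
H=\{z\neq0:\Im f>-\eta_0\}\supset\overline{\CC^+}\setminus\{0\},\qquad B=\{z\neq0:|\Im f|<\eta_0\}.
\]

\begin{proposition}[Jost solutions]\label{prop:jost}
System \eqref{lax} has solutions $\psi$ and
\begin{equation}\label{sym}
\phi(x,t,z)=(\ii z)^{-1}\sigma_1\overline{\psi(-x,t,-\bar z)},
\end{equation}
holomorphic in $z\in H$, such that
\[
\lim_{x\to+\infty}\psi\eul^{-\ii\Theta}=\col1{\ii z},\qquad
\lim_{x\to-\infty}\phi\eul^{\ii\Theta}=\col1{-\ii/z}.
\]
For fixed $(x,t)$ the following holds.
\begin{enumerate}[\rm(i)]
\item $\psi\eul^{-\ii\Theta}=\ord(1+|z|)$ and $\phi\eul^{\ii\Theta}=\ord(1+|z|^{-1})$ in $\overline{\CC^+}$, and in all of $H$ if $x=t=0$.
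\item $\Lambda\psi\eul^{-\ii\Theta}$ has the limits $(Q,1)^T$ at $\ii\infty$ and $(1,R)^T$ at $\ii0$.
\item The function $a=\det(\phi,\psi)/(2\ii f)$ tends to $1$ as $z\to\infty$ and to $-1$ as $z\to0$ in $\overline{\CC^+}$. Moreover, $1+aa^*\in L^2(-\infty,-2)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app}. No uniformity in $(x,t)$ will be needed.

\subsection{Spectral functions}
Let $\beta=\det(\phi^*,\psi)/(2\ii f)$ in $B$. Since \eqref{lax} is traceless, $a$ and $\beta$ do not depend on $(x,t)$. They are holomorphic apart from possible simple poles at $\pm1$, and (i) gives $\beta=\ord(|z|)$ near $0$ and $\infty$. As $\det(\psi^*,\psi)=\det(\phi^*,\phi)=2\ii f$, Cramer's rule yields
\begin{equation}\label{scat}
\phi^*=a^*\psi+\beta\psi^*,\qquad\psi=\beta\phi-a\phi^*,\qquad z\in B\setminus\{\pm1\}.
\end{equation}
For $|z|>1$ the Jost matrices of \cite{BRS} are
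\begin{equation}\label{dict}
\Phi_1=\Bigl(\frac z{2f}\Bigr)^{1/2}\eul^{-\ii t\sigma_3}\Bigl(\phi,\ \frac{\ii}{z}\phi^*\Bigr),\qquad
\Phi_2=\Bigl(\frac z{2f}\Bigr)^{1/2}\eul^{-\ii t\sigma_3}\Bigl(\psi^*,\ -\frac{\ii}{z}\psi\Bigr).
\end{equation}
Hence the spectral functions of that paper are $a_1(k)=a(z)$ and $a_2(k)=-a^*(z)$. Its reflection coefficients enter the results only through $1+r_1r_2=1/(a_1a_2)$. In these terms Assumptions 2.5 and 3.1 of \cite{BRS} take the following form.

\begin{assumption}[zeros]\label{as:zero}
The only zero of $a$ in $\overline{\CC^+}\setminus\{0\}$ is a simple one at $z=\ii$, that is, at $k=0$.
\end{assumption}

This is assumed from now on. It provides a constant $\gamma$ with
\begin{equation}\label{gamma}
\phi(x,t,\ii)=\gamma\,\psi(x,t,\ii).
\end{equation}
Let $L(k)$ be the continuous branch of $\ln(1+r_1r_2)$ on $(-\infty,-A)$ that vanishes at $-\infty$.

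\begin{assumption}[winding; for the modulated regions only]\label{as:wind}
$|\Im L(k)|<\pi$ for $k<-A$.
\end{assumption}

By (iii), $L$ is square integrable; at $-A$ it has at most a logarithmic singularity. Define
\begin{equation}\label{Finf}
\nu(k)=-\frac{L(k)}{2\pi},\qquad
F_\infty(\kappa)=\frac1{2\pi}\int_{-\infty}^{\kappa}\frac{L(s)\,\dd s}{\sqrt{s^2-A^2}},\quad\kappa\leq-A.
\end{equation}
This agrees with the double integral defining $F_\infty$ in \cite{BRS}, because
\[
\int_{-A}^A\frac{\dd y}{(s-y)\sqrt{A^2-y^2}}=-\frac{\pi}{\sqrt{s^2-A^2}},\qquad s<-A.
\]

\section{Long-time asymptotic analysis}\label{sec:lta}
It suffices to find $Q$ and $R$ for $x\geq0$. Let $\xi$ range over a compact subset of $(\frac12,\infty)$ (the \emph{modulated case}, with Assumption~\ref{as:wind}) or of $[0,\frac12)$ (the \emph{central case}). The time $t$ is large. Positive constants $c,C$ depend only on $q_0$ and on the compact set.

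\subsection{Signature table}
We have $\Theta=t\theta$ with $\theta=4\xi f+2kf$, and $z\theta'(z)=4k^2+4\xi k-2$. Set
\begin{equation}\label{k1}
k_1(\xi)=-\tfrac12\bigl(\xi+\sqrt{\xi^2+2A^2}\bigr).
\end{equation}
In the modulated case $k_1<-1$, so the two points $z<0$ with $k(z)=k_1$ are simple stationary points of $\theta$. The following notation lets us treat both cases together:
\[
\begin{array}{l|ccccc}
&\Sigma&F&D_r&h&\eps\\\hline
\text{modulated}&\{z<0:k(z)<k_1\}&F_\infty(k_1)&\{z:|k(z)-k_1|<r\}&1/\ln t&t^{-1/2+|\Im\nu(k_1)|}\\
\text{central}&(-\infty,0)&F_\infty(-1)&\varnothing&1&\eul^{-c_0t}
\end{array}
\]
Here $c_0>0$ is a small constant. The sets $\Sigma$ and $D_r$ are invariant under $z\mapsto1/z$, and $\eps/h\to0$ uniformly in $\xi$.

For small $\eta\in(0,\eta_0)$ deform $\RR$ into a curve $\Gamma$ through $0$, oriented from left to right. It runs above $\Sigma$ along $\Im f=\eta$ and below the rest of $\RR$ along $\Im f=-\eta$. At each stationary point it passes from one level to the other along the path of steepest descent of $\eul^{-2\ii\theta}$. Then
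\begin{equation}\label{sign}
\Im\theta\leq-ch^2\br z\ \text{ on }\Gamma\setminus D_h,\qquad
\Im\theta\leq0\ \text{ on $\Gamma$ and between $\Gamma$ and $\RR$}.
\end{equation}
To see this, write $|z|=\eul^s$. Where $|\Im f|=\eta$ and $\pm\Re z>0$,
\[
\Im\theta=2\Im f\cdot\bigl(2\xi\pm\chi(s)\bigr),\qquad
\chi(s)=\frac{\cosh2s}{\cosh s}\Bigl(1-\frac{\eta^2}{\cosh^2s}\Bigr)^{1/2}.
\]
The function $\chi\asymp\br z$ increases with $|s|$ from $\sqrt{1-\eta^2}$. This settles the right half-plane and, for small $\eta$, the central case. On the descent arcs $\Im\theta\leq-c|k-k_1|^2$. In particular $2\xi-\chi$ has the required sign at their ends, and by monotonicity it keeps that sign on the adjoining level curves. Finally, the curves with smaller $\eta$ fill the region between $\Gamma$ and $\RR$.

\subsection{The scalar factor}
From now on $L$ is regarded as a function of $z$, so that $L^*=L$ and $\eul^{-L}=-aa^*$. Since $\dd k/f=\dd z/z$, we have $F=-\frac1{4\pi}\int_\Sigma L(s)\,\dd s/s$. Define
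\begin{equation}\label{delta}
\delta(z)=\exp\biggl\{\frac1{2\pi\ii}\int_\Sigma L(s)\Bigl(\frac1{s-z}-\frac1{2s}\Bigr)\dd s\biggr\},\qquad
\hat\delta=\begin{cases}-a\delta&\text{in }\CC^+,\\ \delta/a^*&\text{in }\CC^-.\end{cases}
\end{equation}
The substitution $s\mapsto1/s$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{dbound}
\delta\delta^*=1,\qquad\hat\delta\hat\delta^*=-1,\qquad|\ln\delta(z)+\ii F|\leq C\dist(z,\Sigma)^{-1/2}.
\end{equation}
In particular $\delta(\ii\infty)=\eul^{-\ii F}$ and $\delta(\ii0)=\eul^{\ii F}$.

\begin{lemma}\label{lem:delta}
The function $\hat\delta$ extends holomorphically across $\Sigma$. Both $\delta$ and $\hat\delta$ are bounded near $0$ and~$\infty$.
\end{lemma}

\begin{proof}
By Plemelj's formula $\delta_+=-\delta_-/(aa^*)$ on $\Sigma\setminus\{-1\}$, so $\hat\delta$ has neither a jump nor a zero there. Near $\infty$ and near $-1$ the function $u=\ln|\hat\delta|$ satisfies $|u|\leq C+C|\Im z|^{-1/2}$.

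For large $z$ within distance $1$ of $\Sigma$, the mean value property on unit discs shows that $u$ is bounded. For other large $z$ this follows from \eqref{dbound}. As $u^*=-u$, it is also bounded near $0$. Since $a\to\pm1$, the same holds for $\ln|\delta|$.

If $-1\in\Sigma$, then $u$ is harmonic in a punctured disc about $-1$, and the mean of $|u|$ on $|z+1|=r$ is $\ord(r^{-1/2})$. So its Fourier expansion contains no negative powers of $r$, and $u=n\ln|z+1|+\ord(1)$. Now $u^*=-u$ forces $n=0$, and the singularity of $\hat\delta$ is removable.
\end{proof}

\subsection{A vector function with one jump}
Define
\[
V=\begin{cases}V_+\coloneqq\delta\,\psi\,\eul^{-\ii\Theta}&\text{above }\Gamma,\\
V_-\coloneqq\hat\delta\,\phi^*\eul^{-\ii\Theta}&\text{below }\Gamma,\end{cases}
\qquad\qquad\rho=-\beta\,\delta\,\hat\delta\,\eul^{-2\ii\Theta}.
\]
By Lemma~\ref{lem:delta}, $V$ is holomorphic off $\Gamma$ except for a simple pole at $-\ii$. In view of \eqref{dbound}, the two relations \eqref{scat} say exactly that
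\begin{equation}\label{prejump}
V_+-V_-=\rho V_+^*\ \text{ in }B\cap\CC^-,\qquad V_+-V_-=\rho V_-^*\ \text{ in }B\cap\CC^+.
\end{equation}
If $z\in\Gamma\setminus\RR$, then $\Im\theta(1/z)>0$, so $1/z$ lies neither on $\Gamma$ nor between $\Gamma$ and $\RR$. Therefore
\begin{equation}\label{jump}
V_+-V_-=\rho V^*\ \text{ on }\Gamma\setminus\RR,\qquad
|\rho|\leq C\eul^{-cth^2\br z}\ \text{ on }\Gamma\setminus D_h.
\end{equation}
The estimate follows from \eqref{sign}, because $|\beta\delta\hat\delta|\leq\br z\,\eul^{C/\sqrt h}$ on $\Gamma\setminus D_h$ by \eqref{dbound} and Lemma~\ref{lem:delta}.

For fixed $(x,t)$ we have $V=\ord(1+|z|)$ near $0$ and $\infty$. This follows from Proposition~\ref{prop:jost}\,(i) and Lemma~\ref{lem:delta}; between $\Gamma$ and $\RR$ use also \eqref{prejump}, where $\rho=\ord(|z|)$. Put $v=\Lambda V$. Proposition~\ref{prop:jost}\,(ii) gives
\begin{equation}\label{ends}
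v(\ii\infty)=\eul^{-\ii F}\col Q1,\qquad v(\ii0)=\eul^{\ii F}\col1R,
\end{equation}
and \eqref{gamma} with $\Theta(\ii)=\ii x$ gives
\begin{equation}\label{res}
\Res_{z=-\ii}v=2\ii\lambda\,\sigma_3v(\ii),\qquad
\lambda=\lambda_0\eul^{-2x},\quad\lambda_0=\frac{\gamma}{2\ii\,a'(\ii)\,\delta(\ii)^2}.
\end{equation}
Note that $|F|+|\lambda_0|\leq C$.

\subsection{The stationary points}
This subsection concerns only the modulated case. With principal branches, let
\[
G(\zeta)=\frac1{\sqrt{2\pi}}\int_0^\infty s^\mu\eul^{-(s-\zeta)^2/2}\,\dd s,\qquad g(\zeta)=\zeta^{-\mu}G(\zeta).
\]
The function $G$ is jointly holomorphic in $\zeta\in\CC$ and $\Re\mu>-1$. The pair $g(\pm\zeta)$ will serve as an approximate partition of unity.

\begin{lemma}\label{lem:gauss}
Let $\mu$ be bounded with $|\Re\mu|\leq\frac12$. For nonreal $\zeta$ with $|\zeta|\geq1$,
\[
|g(\zeta)+g(-\zeta)-1|\leq C|\zeta|^{-1},\qquad
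|g(-\zeta)|\leq C|\zeta|^{-1-2\Re\mu}\,|\eul^{-\zeta^2/2}|\quad\text{if }\Re\zeta\geq0.
\]
\end{lemma}

\begin{proof}
In the first estimate we may take $\Im\zeta>0$. Shifting the line of integration by $\zeta$,
\[
g(\zeta)+g(-\zeta)=\frac{\zeta^{-\mu}}{\sqrt{2\pi}}\int_\RR(s+\ii0)^\mu\eul^{-(s-\zeta)^2/2}\,\dd s
=\frac1{\sqrt{2\pi}}\int_\RR\Bigl(1+\frac s\zeta\Bigr)^\mu\eul^{-s^2/2}\,\dd s.
\]
For $|s|\leq|\zeta|/2$ the power is $1+\ord(|s/\zeta|)$. The other $s$ contribute $\ord(\eul^{-c|\zeta|^2})$, since the power is always $\ord\bigl(1+|s|+|\zeta|^{1/2}|s+\Re\zeta|^{-1/2}\bigr)$.

For the second estimate write $\sqrt{2\pi}\,G(-\zeta)=\eul^{-\zeta^2/2}\int_0^\infty s^\mu\eul^{-s^2/2-s\zeta}\,\dd s$ and turn the ray to $\arg s=-\frac12\arg\zeta$. There $\Re s^2\geq0$ and $\Re(s\zeta)\geq|s\zeta|/\sqrt2$, so the integral is $\ord(|\zeta|^{-1-\Re\mu})$.
\end{proof}

\begin{lemma}\label{lem:local}
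There is a holomorphic function $W\colon D_{4h}\to\CC^2$ such that
\begin{equation}\label{match}
|W-V|\leq C\eps h^{-1}\bigl(|V|+|V^*|\bigr)\quad\text{in }D_{4h}\setminus D_h.
\end{equation}
\end{lemma}

\begin{proof}
Near a stationary point $z_0$ define the conformal coordinate $\zeta$ by $\zeta^2/2=-2\ii(\Theta(z)-\Theta(z_0))$. We work in the disc $|\zeta|<c\sqrt t$, which is a fixed small neighborhood of $z_0$. In it $\Gamma$ is the imaginary $\zeta$-axis, and we choose the sign of $\zeta$ so that $\Re\zeta>0$ above $\Gamma$. Since $\Theta^*=-\Theta$, the curve $1/\Gamma$ is the real $\zeta$-axis. Thus $V^*$ is holomorphic for nonreal $\zeta$.

The function $L$ is holomorphic near $z_0$. Put $\mu(z)=\pm L(z)/(2\pi\ii)$, according as $z_0$ is a right or a left endpoint of $\Sigma$. Writing $L(s)=L(z)+(L(s)-L(z))$ for $s$ near $z_0$ in \eqref{delta}, we see that $\ln\delta-\mu(z)\ln(z-z_0)$ is holomorphic. A change of branch only contributes the holomorphic factor $\eul^{\pm2\pi\ii\mu}$. Hence
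\[
\delta=\zeta^\mu\delta_0\quad(\Re\zeta\geq0),\qquad\hat\delta=(-\zeta)^\mu\hat\delta_0\quad(\Re\zeta\leq0),
\]
where $\delta_0,\hat\delta_0$ are holomorphic in the disc and $\ord(t^{-\Re\mu/2})$. So $V=(\pm\zeta)^\mu Y_\pm$ for $\pm\Re\zeta>0$, with $Y_\pm$ holomorphic in the disc. The jump relation \eqref{jump} becomes
\[
\zeta^\mu Y_+-(-\zeta)^\mu Y_-=\tilde\rho\,V^*,\qquad
\tilde\rho=-\beta\delta_0\hat\delta_0\,\eul^{-2\ii\Theta(z_0)}\,\zeta^\mu(-\zeta)^\mu\eul^{\zeta^2/2}.
\]
By analytic continuation it holds for all nonreal $\zeta$ in the disc. Now set
\[
W=G(\zeta)Y_++G(-\zeta)Y_-,
\]
with $\mu=\mu(z)$ in $G$. This function is holomorphic, and
\[
W-V=\bigl(g(\zeta)+g(-\zeta)-1\bigr)V\mp g(\mp\zeta)\,\tilde\rho\,V^*,\qquad\pm\Re\zeta>0.
\]
As $\Theta(z_0)$ is real and $|\Re\mu(z_0)|=|\Im\nu(k_1)|<\frac12$, Lemma~\ref{lem:gauss} gives
\[
|W-V|\leq C|\zeta|^{-1}\bigl(|V|+t^{-\Re\mu}|V^*|\bigr),\qquad|\zeta|\geq1.
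\]
In $D_{4h}\setminus D_h$ we have $|\zeta|\asymp h\sqrt t$ and $|\Re\mu|\leq|\Im\nu(k_1)|+Ch$. Since $t^h=\eul$, this proves \eqref{match}. On the two axes it holds for the one-sided limits, by continuity.
\end{proof}

\subsection{Cauchy's formula}
We return to both cases.

\begin{proposition}\label{prop:main}
Uniformly in $\xi$, as long as $1+\lambda$ stays away from zero,
\begin{equation}\label{main}
Q=\eul^{2\ii F}\,\frac{1-\lambda}{1+\lambda}+\ord(\eps),\qquad
R=\eul^{-2\ii F}\,\frac{1-\lambda}{1+\lambda}+\ord(\eps),\qquad t\to+\infty.
\end{equation}
\end{proposition}

\begin{proof}
We measure functions by the area integral
\[
\|u\|=\int_{\CC\setminus D_h}|u(z)|\,\bigl((1+|z|)^{-4}+h^{-2}\mathbf 1_{D_{4h}}(z)\bigr)\,\dd^2z.
\]
It satisfies
\begin{equation}\label{kernel}
\|1\|+\|(z+\ii)^{-1}\|\leq C,\qquad\|(z-s)^{-1}\|\leq C/h\quad\text{for all }s\in\CC.
\end{equation}
The number $N=\|v\|$ is finite, because $v=\ord(\br z)$ near $0$ and $\infty$. Let $\tilde v$ equal $v$ outside $D_h$ and $\Lambda W$ inside. Its jump $J$ is $\Lambda\rho V^*$ on $\Gamma\setminus D_h$ and $\Lambda(W-V)$ on $\partial D_h$, oriented counterclockwise. Denote the union of these two contours by $\hat\Gamma$.

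\emph{Step 1: the jump is small compared with $N$.} We claim that
\begin{equation}\label{small}
\int_{\hat\Gamma}\br s\,|J(s)|\,|\dd s|\leq C\eps N.
\end{equation}
Since $\eps/h\to0$, \eqref{match} and its starred version give $|W|+|W^*|\asymp|V|+|V^*|$ in $D_{4h}\setminus D_h$. Cauchy's formula on $\partial D_r$, averaged over $3h<r<4h$, then shows that $|W|\leq CN$ in $D_{2h}$. Hence $|V|\leq CN$ in $D_{2h}\setminus D_h$. As $\partial D_h$ has length $\ord(h)$, its contribution to \eqref{small} is $\ord(\eps N)$ by \eqref{match}.

Next let $s\in\Gamma\setminus D_{2h}$. Then $\Im\theta(1/s)\geq ch^2$, while $\Im\theta\leq0$ on $\Gamma$ and $|\theta'(z)|\leq C\br z^3$. So a disc of radius $ch^2\br s^{-3}$ about $1/s$ avoids $\Gamma$, $D_h$ and $-\ii$. The mean value property gives
\[
|V^*(s)|\leq Ch^{-4}\br s^{11}N.
\]
By the preceding paragraph this holds on all of $\Gamma\setminus D_h$. By \eqref{jump}, that contour contributes at most $Ch^{-4}\eul^{-cth^2}N\leq C\eps N$.

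\emph{Step 2: $v$ is nearly rational.} Put $p=v(\ii)$ and
\[
E(z)=\frac1{2\pi\ii}\int_{\hat\Gamma}\frac{J(s)\,\dd s}{s-z}.
\]
On $\hat\Gamma$ we have $|\Re s|\geq|s|/2$. So \eqref{small}, dominated convergence and \eqref{kernel} show that $E(\ii0)$ exists and
\begin{equation}\label{E}
E(\ii\infty)=0,\qquad|E(\ii0)|+|E(\ii)|\leq C\eps N,\qquad\|E\|\leq C\eps h^{-1}N.
\end{equation}
The function $\tilde v-E-2\ii\lambda\sigma_3p/(z+\ii)$ has no jump, and by \eqref{res} no pole at $-\ii$. At the corners and junctions of $\hat\Gamma$ it grows at most logarithmically. It is therefore holomorphic in $\CC\setminus\{0\}$. Its norm is finite, so it is a Laurent polynomial. It has finite limits at $\ii0$ and $\ii\infty$, so it is constant. Thus
\begin{equation}\label{rep}
v(z)=v(\ii\infty)+\frac{2\ii\lambda}{z+\ii}\,\sigma_3p+E(z),\qquad z\notin\overline{D_h}\cup\Gamma.
\end{equation}

\emph{Step 3: evaluation.} Taking $z=\ii$ and $z\to\ii0$ in \eqref{rep}, we get
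\begin{equation}\label{values}
v(\ii\infty)=(1-\lambda\sigma_3)p+\ord(\eps N),\qquad v(\ii0)=(1+\lambda\sigma_3)p+\ord(\eps N).
\end{equation}
Taking norms in \eqref{rep} now gives $N\leq C|p|+C\eps h^{-1}N$, whence $N\leq C|p|$. Insert \eqref{ends} into \eqref{values} and regroup the four components:
\[
(1+\lambda)p=\col{\eul^{\ii F}}{\eul^{-\ii F}}+\ord(\eps|p|),\qquad
(1-\lambda)p=\col{\eul^{-\ii F}Q}{\eul^{\ii F}R}+\ord(\eps|p|).
\]
The first relation shows that $p$ is bounded and determines it up to $\ord(\eps)$. The second is then \eqref{main}.
\end{proof}

\subsection{Modulated and central regions}
Recall that $q(x,t)=\eul^{-2\ii t}Q$ and $q(-x,t)=-\eul^{-2\ii t}\bar R$. If $\xi$ stays away from $0$, then $\lambda=\ord(\eul^{-8\xi t})$ is exponentially small. Restoring $A$ in Proposition~\ref{prop:main}, we obtain the two main theorems of \cite{BRS}. The functions $\nu$, $F_\infty$ and $k_1$ are those of \eqref{Finf} and \eqref{k1}.

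\begin{theorem}[modulated regions]\label{thm:mod}
Let $q$ solve \eqref{ivp}, and let \eqref{expo} and Assumptions~\ref{as:zero} and~\ref{as:wind} hold. Write $k_1=k_1(|\xi|)$. Then, as $t\to+\infty$,
\[
q(x,t)=\pm A\,\eul^{\mp2\Im F_\infty(k_1)}\,\eul^{-2\ii(A^2t-\Re F_\infty(k_1))}
+\ord\bigl(t^{-\frac12+|\Im\nu(k_1)|}\bigr),\qquad\pm\xi>A/2,
\]
uniformly for $\xi$ in compact subsets of $\{|\xi|>A/2\}$.
\end{theorem}

\begin{theorem}[central region]\label{thm:cen}
Let $q$ solve \eqref{ivp}, and let \eqref{expo} and Assumption~\ref{as:zero} hold. For each compact subset of $\{0<|\xi|<A/2\}$ there is $c>0$ such that, uniformly on it as $t\to+\infty$,
\[
q(x,t)=\pm A\,\eul^{\mp2\Im F_\infty(-A)}\,\eul^{-2\ii(A^2t-\Re F_\infty(-A))}+\ord(\eul^{-ct}),\qquad0<\pm\xi<A/2.
\]
\end{theorem}

\begin{remark}
In fact $F_\infty(-A)$ is real. So $|q|\to A$ in the central region, and the dependence of the limiting modulus on the data described in \cite[Remark~3.6]{BRS} does not occur. This is a version of the classical theta condition \cite{FT}.

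To prove it, let $\ell$ be the branch of $\ln\bigl(a(z)\frac{z+\ii}{z-\ii}\bigr)$ in $\CC^+$ that vanishes at $\infty$. By \eqref{sym} at $x=0$, $a$ is real on the positive imaginary axis. There $\eul^\ell$ is real and never zero, so $\ell$ is real. Since $\eul^\ell\to1$ at $0$, it follows that $\ell\to0$ there. On the negative axis $L=-\ell-\ell^*$. Rotating the path, we find
\[
F_\infty(-1)=\frac1{2\pi}\lim_{r\to\infty}\int_{-r}^{-1/r}\ell(s)\frac{\dd s}s
=-\frac1{2\pi}\lim_{r\to\infty}\int_{1/r}^r\ell(\ii\tau)\frac{\dd\tau}\tau\in\RR.
\]
\end{remark}

\subsection{Transition at \texorpdfstring{$\xi=0$}{xi=0}}
The central case of Proposition~\ref{prop:main} includes $\xi=0$, and there the number $\lambda_0$ in \eqref{res} does not depend on $\xi$. So the following theorem is already proved.

\begin{theorem}[fixed $x$]\label{thm:tr}
Under the hypotheses of Theorem~\ref{thm:cen}, fix $x$ such that $\lambda=\lambda_0\eul^{-2A|x|}\neq-1$. Then, as $t\to+\infty$, with $c>0$ independent of $x$,
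\[
q(x,t)=\begin{dcases}
A\,\eul^{-2\ii A^2t+2\ii F_\infty(-A)}\,\frac{1-\lambda}{1+\lambda}+\ord(\eul^{-ct}),&x\geq0,\\
-A\,\eul^{-2\ii A^2t+2\ii\overline{F_\infty(-A)}}\,\frac{1-\bar\lambda}{1+\bar\lambda}+\ord(\eul^{-ct}),&x\leq0.
\end{dcases}
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem~3.9]{BRS}, with $\lambda_0=\ii d(A)/(2A)$ in the notation used there. Indeed, for $A=1$ that paper's constants are $\gamma_+=-\gamma$ and $a_{10}=a'(\ii)$, by \eqref{dict}. Its quotient $\delta(k,-1)/F(k,-1)$ is our $\delta(z)$ for $|z|>1$: in the variable $k$, both equal
\[
\exp\biggl\{\frac{f(k)}{2\pi\ii}\int_{-\infty}^{-1}\frac{L(s)\,\dd s}{f(s)(s-k)}\biggr\}.
\]
\end{remark}

\begin{remark}\label{rem:rh}
At a given $(x,t)$ we used only the holomorphy of $\psi$ and $\phi$, Proposition~\ref{prop:jost}\,(i),\,(ii), and the relations \eqref{scat} and \eqref{gamma}. The properties of $a$ and $\beta$ need only a bounded $q_0$ satisfying \eqref{expo}. So the proof also applies when $q$ is defined by the basic RH problem of \cite{BRS}, as is natural for discontinuous data, at every point where that problem is solvable.

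In that setting \eqref{dict} defines $\psi$ and $\phi$ in $\CC^+$, and the jump on $(-1,1)$ joins their pieces along $|z|=1$. The remaining jump is \eqref{scat}, which continues them to $H\setminus\{\pm1\}$. At $\pm1$ the functions $1/a^*$ and $a^*+\beta$ are regular, while $\psi$ and $\phi/a$ are bounded in $\CC^+$. So the first relation in \eqref{scat} removes the singularities of $\psi$, and then those of $\phi$. The conditions at $k=0$ and $k=\infty$ and the reconstruction formula give \eqref{gamma}, (i) and (ii).
\end{remark}

\appendix
\section{Proof of Proposition~\ref{prop:jost}}\label{app}
System \eqref{lax} is invariant under the map \eqref{sym}, so it is enough to construct and estimate $\psi$. Put $X_+=-\ii k\sigma_3+\sigma_1$, $P=U-\sigma_1$ and $m_0=(1,\ii z)^T$, so that $X_+m_0=\ii fm_0$. The Volterra equation for $m=\psi\eul^{-\ii\Theta}$ is
\begin{equation}\label{volt}
m(x)=m_0-\int_x^\infty K(y-x)P(y)m(y)\,\dd y,\qquad
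K(s)=\eul^{s(\ii f-X_+)}=\frac{\eul^{2\ii fs}+1}2-\frac{\eul^{2\ii fs}-1}{2\ii f}X_+.
\end{equation}

\begin{proof}[Construction and item \textup{(i)}]
For $z\in H$ and $s\geq0$ we have $|K(s)|\leq C(1+s)\eul^{2\eta_0s}$. At $t=0$, by \eqref{expo}, iteration solves \eqref{volt}. The solution is holomorphic in $H$, tends to $m_0$ as $x\to+\infty$, and is $\ord(|m_0|)$ for $x\geq0$.

Extend $\psi$ to $t>0$ by the $t$-equation in \eqref{lax}. This preserves holomorphy and, by compatibility, the $x$-equation. As $x\to+\infty$, the matrix of the $t$-equation tends to $2kX_+$ locally uniformly in $t$. Its propagator therefore tends to $\eul^{2ktX_+}$, and $m\to m_0$ for every $t$.

From now on fix $t$ and let $z\in\overline{\CC^+}$ with $|z|\geq2$ or $|z|\leq\frac12$. Constants may depend on $t$ and on a lower bound for $x$. The kernel $K(s)$ is now bounded for $s\geq0$, and $K(s)m_0=m_0$. Since $P$ is integrable at $+\infty$, variation of constants gives \eqref{volt} at time $t$. Gronwall's inequality yields $|m|\leq C|m_0|$. The rest of $\overline{\CC^+}\setminus\{0\}$ is relatively compact in $H$, so (i) follows.
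\end{proof}

\begin{proof}[Items \textup{(ii)} and \textup{(iii)}]
Up to $\ord(\br z^{-1})$, the kernel $K(s)$ equals $\diag(\eul^{2\ii fs},1)$ for large $z$ and $\diag(1,\eul^{2\ii fs})$ for small $z$. As $P$ is off-diagonal, in both cases
\[
K(s)Pm_0=\eul^{2\ii fs}Pm_0+\ord\bigl(\br z^{-1}|P||m_0|\bigr).
\]
Gronwall's inequality for $m-m_0$ gives
\begin{equation}\label{err}
\frac{|m(x)-m_0|}{|m_0|}\leq C\omega(x)+C\int_x^\infty|P(y)|\,\omega(y)\,\dd y,\qquad
\omega(x)=\frac1{\br z}+\biggl|\int_0^\infty\eul^{2\ii fs}P(x+s)\,\dd s\biggr|.
\end{equation}

Let $z=\ii\tau$. Since $P$ is bounded, $\omega=\ord(\br z^{-1})$. Thus $m_2=-\tau+\ord(1)$ as $\tau\to\infty$ and $m_1=1+\ord(\tau)$ as $\tau\to0$, uniformly on $[x,\infty)$. The $x$-equation reads $m_1'=\tau m_1+Qm_2$, $m_2'=\tau^{-1}m_2+Rm_1$, and $m$ is bounded. Hence
\[
m_1(x)=-\int_0^\infty\eul^{-\tau s}(Qm_2)(x+s)\,\dd s,\qquad
m_2(x)=-\int_0^\infty\eul^{-s/\tau}(Rm_1)(x+s)\,\dd s.
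\]
So $m_1(x)\to Q(x)$ as $\tau\to\infty$ and $-m_2(x)/\tau\to R(x)$ as $\tau\to0$. This is (ii).

Finally, let $e(z)$ be the right-hand side of the inequality in \eqref{err} at $x=t=0$. It is bounded. By the Riemann--Lebesgue lemma and dominated convergence, it tends to $0$ as $z\to0,\infty$ in $\overline{\CC^+}$. Since $P\in L^1\cap L^2(0,\infty)$, Plancherel's theorem and Minkowski's inequality show that $e$ and $e^*$ belong to $L^2(\RR\setminus[-2,2])$. The vectors $(1,-\ii/z)^T$ and $(1,\ii z)^T$ have determinant $2\ii k$, and the product of their lengths is $\br z\asymp|f|$. Therefore
\[
a(z)=\frac kf+\ord\bigl(e(z)+e(-\bar z)\bigr).
\]
As $k/f=(z^2+1)/(z^2-1)$, this proves (iii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALM} M.~J. Ablowitz, X.-D. Luo, and Z.~H. Musslimani, \emph{Inverse scattering transform for the nonlocal nonlinear Schr\"odinger equation with nonzero boundary conditions}, J. Math. Phys. \textbf{59} (2018), 011501.
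\bibitem{AM} M.~J. Ablowitz and Z.~H. Musslimani, \emph{Integrable nonlocal nonlinear Schr\"odinger equation}, Phys. Rev. Lett. \textbf{110} (2013), 064105.
\bibitem{BRS} A. Boutet de Monvel, Y. Rybalko, and D. Shepelsky, \emph{Focusing nonlocal nonlinear Schr\"odinger equation with asymmetric boundary conditions: large-time behavior}, arXiv:2202.13327.
\bibitem{CJ} S. Cuccagna and R. Jenkins, \emph{On the asymptotic stability of $N$-soliton solutions of the defocusing nonlinear Schr\"odinger equation}, Commun. Math. Phys. \textbf{343} (2016), 921--969.
\bibitem{DIZ} P.~A. Deift, A.~R. Its, and X. Zhou, \emph{Long-time asymptotics for integrable nonlinear wave equations}, Important developments in soliton theory, Springer, Berlin, 1993, pp.~181--204.
\bibitem{DZ} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. (2) \textbf{137} (1993), 295--368.
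\bibitem{FT} L.~D. Faddeev and L.~A. Takhtajan, \emph{Hamiltonian methods in the theory of solitons}, Springer, Berlin, 1987.
\bibitem{GT} K. Grunert and G. Teschl, \emph{Long-time asymptotics for the Korteweg--de Vries equation via nonlinear steepest descent}, Math. Phys. Anal. Geom. \textbf{12} (2009), 287--324.
\bibitem{Its} A.~R. Its, \emph{Asymptotic behavior of the solutions to the nonlinear Schr\"odinger equation, and isomonodromic deformations of systems of linear differential equations}, Dokl. Akad. Nauk SSSR \textbf{261} (1981), 14--18.
\bibitem{KKMST} N. Kitanine, K.~K. Kozlowski, J.~M. Maillet, N.~A. Slavnov, and V. Terras, \emph{Riemann--Hilbert approach to a generalized sine kernel and applications}, Commun. Math. Phys. \textbf{291} (2009), 691--761.
\bibitem{Koz} K.~K. Kozlowski, \emph{Riemann--Hilbert approach to the time-dependent generalized sine kernel}, arXiv:1011.5897.
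\bibitem{Pio} M. Piorkowski, \emph{Riemann--Hilbert theory without local parametrix problems: applications to orthogonal polynomials}, arXiv:1910.00564.
\bibitem{RS} Y. Rybalko and D. Shepelsky, \emph{Asymptotic stage of modulation instability for the nonlocal nonlinear Schr\"odinger equation}, Phys. D \textbf{428} (2021), 133060.
\bibitem{TLY} S.-F. Tian, Z.-Q. Li, and J.-J. Yang, \emph{Long-time asymptotic behavior of the nonlocal nonlinear Schr\"odinger equation with finite density type initial data}, arXiv:2206.10382.
\bibitem{WF} Z. Wang and E. Fan, \emph{The defocusing NLS equation with nonzero background: large-time asymptotics in the solitonless region}, arXiv:2108.09677.
\end{thebibliography}
\end{document}
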